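\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Power{\mathcal P}
\def\fin{\mathrm{fin}}
\def\bv#1{[\![#1]\!]}
\def\res{\mathord{\upharpoonright}}

\title[The Strength of Non-Classical Probabilities]{Non-Classical Probabilities Between the Hahn--Banach Theorem and the Prime Ideal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
Every Boolean algebra carries a strictly positive probability with values in an ordered field (Nikod\'ym), and every Boolean algebra carries a full conditional probability (Krauss, Dubins). Without the Axiom of Choice, both theorems follow from the Boolean Prime Ideal Theorem, and both imply the Hahn--Banach Theorem. We show that no two of these four principles are equivalent in ZF. The gap above Hahn--Banach appears already in familiar examples. Even with Dependent Choice, Hahn--Banach does not provide full conditional probabilities on the Borel sets, or for a fair lottery on the natural numbers. It follows that it does not imply the Kakutani--Stone separation theorem either. We also show that full conditional probabilities for a fair lottery on the natural numbers yield a set that is not Lebesgue measurable.
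\end{abstract}

\maketitle

\section{Introduction}
A real-valued probability on a large algebra of events has to give probability zero to some possible events. It then cannot distinguish these events from the impossible one, and it cannot be conditioned on them. Two classical existence theorems offer a repair. Nikod\'ym~\cite{Nik56,Nik60} showed that every Boolean algebra has a strictly positive finitely additive probability with values in some ordered field. Krauss~\cite{Krauss} and Dubins~\cite{Dubins} showed that every Boolean algebra has a full conditional probability, which permits conditioning on any nonzero event.

Neither theorem is constructive, and our question is how much choice they require. Consider the following statements in ZF, where Boolean algebras are nontrivial and probabilities are finitely additive.
\begin{itemize}
\item[(BPI)] Every Boolean algebra has an ultrafilter.
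\item[(NK)] Every Boolean algebra has a strictly positive probability with values in an ordered field.
\item[(CP)] Every Boolean algebra has a full conditional probability.
\item[(HB)] Every Boolean algebra has a real-valued probability.
\end{itemize}
The last is equivalent in ZF to the Hahn--Banach Theorem~\cite{Lux69}; see \cite{MV} for some recent further equivalents. In 1962, Luxemburg~\cite{Lux62} derived both Hahn--Banach and Nikod\'ym's theorem by means of ultrapowers, for which BPI suffices. (That BPI implies Hahn--Banach goes back to \cite{LRN}.) Taking standard parts of ratios turns NK into CP, and so
\begin{equation}\label{eq:chain}
 \text{BPI}\rightarrow\text{NK}\rightarrow\text{CP}\rightarrow\text{HB}.
\end{equation}

This raises the problem of the converses. Pincus~\cite{Pincus72,Pincus74} proved that HB does not imply BPI. Pincus and Solovay~\cite{PS} then found a model of HB and Dependent Choice (DC) with no free ultrafilter on $\omega$. These results say that at least one arrow in \eqref{eq:chain} is strict, but not which. In the other direction, Pruss~\cite{Pruss14} showed that regular probability comparisons imply the Banach--Tarski paradox. But so does HB~\cite{Paw}, so the paradox does not tell the principles apart. To my knowledge, the converse has not previously been decided for any of the three arrows.

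We prove that all three converses fail, assuming only that ZF is consistent. Each separation rests on a symmetry that one kind of probability can respect and the next kind cannot.

Section~\ref{sec:cond} separates CP from HB, in the presence of DC and for two small and familiar algebras. Section~\ref{sec:nonarch} gives the other two separations. Section~\ref{sec:convex} draws a consequence for convex geometry, and Section~\ref{sec:remarks} contains some brief remarks.

For forcing and symmetric extensions we follow \cite{Jech}. All consistency statements are relative to the consistency of ZF.

\section{Full conditional probabilities}\label{sec:cond}
A \textit{full conditional probability} on a Boolean algebra $B$ assigns a real number $P(a\mid b)$ to all $a,b\in B$ with $b\ne0$, so that:
\begin{enumerate}
\item[(C1)] $P(\cdot\mid b)$ is a probability on $B$ with $P(b\mid b)=1$
\item[(C2)] $P(a\mid c)=P(a\mid b)P(b\mid c)$ whenever $a\le b\le c$ and $b\ne0$.
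\end{enumerate}

Call a full conditional probability on $\Power\omega$ a \textit{fair lottery} if $P(\{m\}\mid\{m,n\})=1/2$ whenever $m\ne n$. In a fair lottery, (C2) makes all singletons in an infinite set $C$ equally likely given $C$. So finite sets are null given $C$. By (C2) again, $P(A\mid C)$ is then unaffected by finite changes to $A$ and $C$. Thus a fair lottery induces a full conditional probability on $\Power\omega/\fin$.

\begin{thm}\label{th:HB}
It is consistent with $\mathrm{ZF}+\mathrm{DC}+\mathrm{HB}$ that neither of the following algebras has a full conditional probability:
\begin{itemize}
\item[(i)] $\Power\omega/\fin$
\item[(ii)] the algebra of countable and cocountable subsets of $\R$.
\end{itemize}
In particular, $\mathrm{ZF}+\mathrm{DC}+\mathrm{HB}$ proves neither that there is a fair lottery nor that there is a full conditional probability on the Borel sets.
\end{thm}

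\textbf{Remark:} The trouble lies wholly with (C2). Applying HB to the free product of the relative algebras $\{a\in B:a\le b\}$, for $b\ne0$, gives a function that satisfies (C1).

On the way to Theorem~\ref{th:HB} we will prove the following.

\begin{thm}\label{th:nonmeas}
In $\mathrm{ZF}+\mathrm{DC}$, if there is a fair lottery, or just a full conditional probability on $\Power\omega/\fin$, then some set of reals is not Lebesgue measurable.
\end{thm}

As far as I know, it is open whether an unconditional probability on $\Power\omega/\fin$ has the same consequence.

Both theorems come down to one elementary obstruction.

\begin{lem}\label{lem:three}
Let $P$ be a full conditional probability. Let $a_1,a_2,b$ be nonzero and pairwise disjoint, and let $a_3=a_1\vee a_2$. Then $P(a_i\mid a_i\vee b)\ne P(b\mid a_i\vee b)$ for some $i\in\{1,2,3\}$.
\end{lem}

\begin{proof}
Let $c=a_3\vee b$ and $p=P(b\mid c)$. If all three equalities held, (C2) would give $P(a_i\mid c)=p$ for each $i$. Additivity would then give both $p=2p$ and $2p=1$.
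\end{proof}

We will obtain the three equalities from involutions. (The use of elements of finite order to pass from invariance of a conditional probability to equalities between the probabilities of events is due to Pruss; see \cite[Section~4]{Pruss21}.)

Let $\Omega=\Q\times\{0,1\}$. Let $\Gamma$ be the group of permutations of $\Omega$ that preserve or exchange the two copies of $\Q$ and are increasing affine maps on each copy. This group is countable and solvable, hence amenable. With intervals taken in $\Q$, put
$$
 T=[0,1)\times\{0\},\quad S_1=[0,1)\times\{1\},\quad S_2=[1,2)\times\{1\},\quad S_3=S_1\cup S_2 .
$$
For each $i$, fix an involution $\sigma_i\in\Gamma$ that exchanges $S_i$ and $T$.

Next we need a random walk on $\Gamma$ that forgets where it started. The use of F\o lner sets for this purpose is due to Rosenblatt~\cite{Rosenblatt} and to Kaimanovich and Vershik~\cite{KV}. Recursively choose nonempty finite sets $F_n\subseteq\Gamma$ such that, with $D_0=\{1\}$ and $D_n=F_{n-1}\cdots F_0$,
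\begin{equation}\label{eq:folner}
 |F_nd\sigma_i\mathbin{\triangle}F_nd|\le2^{-n}|F_n|\qquad(d\in D_n,\ i=1,2,3).
\end{equation}
This is F\o lner's condition for the finitely many elements $d\sigma_id^{-1}$. No choice is involved, since we can take the first suitable set in a fixed enumeration. Note that \eqref{eq:folner} forces $|F_n|\ge2$.

Give $Y=\prod_nF_n$ the completed product of the uniform measures. For $y\in Y$, define $g(y)\in\Gamma^\omega$ by $g_0(y)=1$ and $g_n(y)=y_{n-1}\cdots y_0$. For $u\in\Gamma^\omega$ and $\gamma\in\Gamma$, write $u\gamma$ for $(u_n\gamma)_n$.

\begin{lem}\label{lem:walk}
Fix $i$ and a countably additive probability space $Z$. For $\sigma\in\{1,\sigma_i\}$, let $f_\sigma:Y\times Z\to[0,1]$ be measurable. Suppose that whenever $\sigma,\tau\in\{1,\sigma_i\}$ and $s,t\in F_0\times\dots\times F_n$ satisfy
\begin{equation}\label{eq:meet}
 s_n\cdots s_0\sigma=t_n\cdots t_0\tau,
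\end{equation}
we have $f_\sigma(s^\frown w,z)=f_\tau(t^\frown w,z)$ for almost all $(w,z)\in\prod_{k>n}F_k\times Z$. Then $f_1=f_{\sigma_i}$ almost everywhere.
\end{lem}

\begin{proof}
Fix $n$. For $d=s_n\cdots s_0\sigma$, let $\phi_d(z)=\int f_\sigma(s^\frown w,z)\,dw$. By hypothesis, $\phi_d$ depends only on $d$, up to a null set. The conditional expectation of $f_\sigma$ given $y_0,\dots,y_{n-1}$ and $z$ is therefore
$$
 \frac1{|F_n|}\sum_{d\in F_ng_n(y)\sigma}\phi_d(z).
$$
By \eqref{eq:folner}, the expectations for $\sigma=1$ and $\sigma=\sigma_i$ differ by at most $2^{-n}$. Now let $n\to\infty$ and use martingale convergence.
\end{proof}

Let $\mathcal A$ be either algebra in Theorem~\ref{th:HB}. We define $e(u,S)\in\mathcal A$, for $u\in\Gamma^\omega$ and $S\subseteq\Omega$, so that:
\begin{enumerate}
\item[(E1)] $S\mapsto e(u,S)$ preserves finite unions and disjointness
\item[(E2)] $e(u\gamma,S)=e(u,\gamma S)$
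\item[(E3)] $e(u,S)$ is unchanged if finitely many entries of $u$ are changed
\item[(E4)] $e(g(y),S)\ne0$ for $y\in Y$ and $S\in\{T,S_1,S_2\}$.
\end{enumerate}
In case (i), take a finite $\Omega_0\subseteq\Omega$ that meets $T$, $S_1$ and $S_2$. The set $W=\{(n,q):n\in\omega,\ q\in D_n\Omega_0\}$ is countably infinite and has finitely many points for each $n$. Identify it with $\omega$, and let $e(u,S)$ be the class of
$$
 \{(n,q)\in W:q\in u_nS\}.
$$
In case (ii), identify $\Omega^\omega$ with the irrationals, and let $e(u,S)$ be the countable set
$$
 \bigcup_{q\in S}\{v\in\Omega^\omega:v_n=u_nq\text{ for all sufficiently large }n\}.
$$
In both cases (E1)--(E4) follow directly from the definition.

\begin{proof}[Proof of Theorem~\ref{th:nonmeas}]
Let $P$ be a full conditional probability on $\mathcal A$. For $i\in\{1,2,3\}$ and $\sigma\in\{1,\sigma_i\}$, put
\begin{equation}\label{eq:r}
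 r^i_\sigma(P,y)=P\bigl(e(g(y)\sigma,S_i)\bigm|e(g(y)\sigma,S_i\cup T)\bigr).
\end{equation}
By (E2) and (E4), the condition is the nonzero event $e(g(y),S_i\cup T)$ for both values of $\sigma$. The event being measured is $e(g(y),S_i)$ if $\sigma=1$, and $e(g(y),T)$ if $\sigma=\sigma_i$. Hence (E1) and Lemma~\ref{lem:three} show that
\begin{equation}\label{eq:differ}
 \text{for every $y\in Y$ there is an $i$ with }r^i_1(P,y)\ne r^i_{\sigma_i}(P,y).
\end{equation}
On the other hand, if \eqref{eq:meet} holds, then $g(s^\frown w)\sigma$ and $g(t^\frown w)\tau$ agree from index $n+1$ onward. By (E3),
\begin{equation}\label{eq:agree}
 r^i_\sigma(P,s^\frown w)=r^i_\tau(P,t^\frown w)\quad\text{for all }w.
\end{equation}
If all six functions $r^i_\sigma(P,\cdot)$ were measurable, Lemma~\ref{lem:walk}, with $Z$ a point, would contradict \eqref{eq:differ}. So $Y$ has a nonmeasurable subset. Mixed-radix expansions identify $Y$ with $[0,1]$ under Lebesgue measure, apart from countable sets.
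\end{proof}

This does not yet give Theorem~\ref{th:HB}, since HB itself produces nonmeasurable sets. We will instead apply Lemma~\ref{lem:walk} to names in a random real extension, where measurability is automatic. The model is a variant of that of Pincus and Solovay~\cite{PS}, and the idea of obtaining HB from measure-algebra names is theirs.

\begin{proof}[Proof of Theorem~\ref{th:HB}]
Work in a model $V$ of ZFC, and let $\mathbb B$ be the measure algebra of $Y^{\omega_1}$. The locally finite group
$$
 K=\bigoplus_{(\beta,n)\in\omega_1\times\omega}\operatorname{Sym}(F_n)
$$
acts on $Y^{\omega_1}$ entrywise, preserving measure. So it acts on $\mathbb B$ and on $L^\infty=L^\infty(Y^{\omega_1})$. For $\alpha<\omega_1$, let $K_\alpha$ be the subgroup acting trivially on all coordinates $\beta<\alpha$. These normal subgroups generate a countably complete normal filter. Let $G$ be generic, and let $N\subseteq V[G]$ be the resulting symmetric model of ZF.

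Each $f\in L^\infty$ gives a canonical name $\dot r_f$ for a Dedekind cut, with $\bv{q<\dot r_f}=\{q<f\}$ for rational $q$. Every name for a member of $[0,1]$ is forced to equal some $\dot r_f$, and $\pi\dot r_f=\dot r_{\pi f}$ for $\pi\in K$. Since $f$ depends on only countably many coordinates, $\dot r_f$ is hereditarily symmetric. So $N$ contains all reals of $V[G]$.

We first check DC. Let $(a_n)\in V[G]$ be a sequence of members of $N$. By the countable chain condition, there is a sequence $(\dot b_k)\in V$ of hereditarily symmetric names such that each $a_n$ is some $\dot b_k^G$. The sequence $(\dot b_k^G)$ is in $N$, by countable completeness of the filter. The function sending $n$ to the least suitable $k$ is coded by a real, so it is in $N$ too. Thus $N$ is closed under $\omega$-sequences in $V[G]$. It follows that $N$ satisfies DC, and that $\mathcal A$ is the same algebra in $N$ and $V[G]$.

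Next we check HB. Let $B\in N$ be a Boolean algebra. Take hereditarily symmetric names for its underlying set and operations, all fixed by $K_\alpha$, and write $\dot B$ for the first of these. Let $p\in G$ be the Boolean value of the statement that they form a Boolean algebra. Choose a name $\dot U$, not necessarily symmetric, which $p$ forces to be an ultrafilter on $\dot B$. Since $K_\alpha$ fixes $p$, the condition $p$ forces the same of $\pi\dot U$ for every $\pi\in K_\alpha$.

For a finite subgroup $J\le K_\alpha$ and a name $\dot b$ in the domain of $\dot B$, put
$$
 \mu_J(\dot b)=\frac1{|J|}\sum_{\pi\in J}1_{\bv{\dot b\in\pi\dot U}}\in L^\infty .
$$
These functions take values in $[0,1]$, and:
\begin{itemize}
\item $\mu_J(\dot a)=\mu_J(\dot b)$ on $\bv{\dot a=\dot b}$
\item $\mu_J(\dot a)=1$ on $p\wedge\bv{\dot a\text{ is the unit of }\dot B}$
\item $\mu_J(\dot c)=\mu_J(\dot a)+\mu_J(\dot b)$ on $p\wedge\bv{\dot a,\dot b\in\dot B\text{ are disjoint with join }\dot c}$
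\item $\mu_J(\rho\dot b)=\rho\mu_J(\dot b)$ for $\rho\in J$.
\end{itemize}
The finite subgroups of $K_\alpha$ are directed by inclusion. In $V$, take an ultrafilter on them that contains all the tails, and let $\mu(\dot b)$ be the weak$^*$ limit of $\mu_J(\dot b)$ along it. The first three properties pass to the limit, and the fourth now holds for every $\rho\in K_\alpha$. Consider the name that contains each pair $\langle\dot b,\dot r_{\mu(\dot b)}\rangle$ with Boolean value $\bv{\dot b\in\dot B}$. By the fourth property it is hereditarily symmetric. By the first three, its value is a probability on $B$. So $N$ satisfies HB.

Finally, suppose that $N$ contains a full conditional probability on $\mathcal A$, with a name $\dot P$ fixed by some $K_\alpha$. Let $p\ne0$ now be the Boolean value of the statement that $\dot P$ is a full conditional probability on $\mathcal A$. Again $K_\alpha$ fixes $p$. Let $\dot y$ name the generic point of $Y$ at coordinate $\alpha$, and write $Y^{\omega_1}=Y\times Z$, where $Z$ collects the other coordinates. Let $f^i_\sigma\in L^\infty$ represent the real $r^i_\sigma(\dot P,\dot y)$ of \eqref{eq:r} on $p$, and vanish off $p$.

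Suppose that \eqref{eq:meet} holds. Let $\pi\in K_\alpha$ transpose $s_j$ and $t_j$ at entry $(\alpha,j)$ for each $j\le n$, and do nothing else. Then $\pi=\pi^{-1}$, and $\pi$ fixes $\dot P$ and $p$. By the symmetry lemma, $f^i_\tau\circ\pi$ represents $r^i_\tau(\dot P,\pi\dot y)$ on $p$ and vanishes off $p$. On the event that $\dot y$ begins with $s$, the name $\pi\dot y$ denotes the result of replacing this initial segment by $t$. So \eqref{eq:agree}, applied in the extension, gives $f^i_\sigma=f^i_\tau\circ\pi$ almost everywhere on that event.

This is the hypothesis of Lemma~\ref{lem:walk}. Applying that lemma in $V$, we get $f^i_1=f^i_{\sigma_i}$ for $i=1,2,3$. Hence $p$ forces $r^i_1(\dot P,\dot y)=r^i_{\sigma_i}(\dot P,\dot y)$ for all three $i$, contrary to \eqref{eq:differ}.
\end{proof}

\section{Non-Archimedean and qualitative probabilities}\label{sec:nonarch}
Let $\nu$ be a strictly positive probability on $B$ with values in an ordered field. Then
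$$
 P(a\mid b)=\sup\{q\in\Q:q\le\nu(a\wedge b)/\nu(b)\}
$$
is a full conditional probability, which accounts for the middle arrow of \eqref{eq:chain}. Comparing values of $\nu$ also gives what we will call a \textit{regular comparison} on $B$. This is a total preorder $\preceq$ such that $a<b$ in $B$ implies $a\prec b$. Every regular total qualitative probability is a regular comparison, but we will not need any additivity axiom.

\begin{thm}\label{th:NK}
Each of the following is consistent with ZF.
\begin{itemize}
\item[(i)] CP holds, and there is no regular comparison on $\Power\R$.
\item[(ii)] NK holds, and some countable family of pairs has no choice function.
\end{itemize}
\end{thm}

Since BPI implies choice for families of finite sets, Theorems~\ref{th:HB} and \ref{th:NK} give the result announced in the Introduction.

\begin{cor}\label{cor:strict}
None of the implications $\mathrm{BPI}\rightarrow\mathrm{NK}\rightarrow\mathrm{CP}\rightarrow\mathrm{HB}$ can be reversed in ZF.
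\end{cor}

Both models for Theorem~\ref{th:NK} come from one construction, which attaches hidden labels to the reals of Cohen's basic model. The general strategy of combining finite symmetries with the theorem of Halpern and L\'evy is that of Pincus~\cite{Pincus72,Pincus74}. Conditional probabilities and values in different ordered fields cannot simply be averaged, however. We get around this with Lemma~\ref{lem:embed}, which turns the algebra itself into one with a group action.

Fix in $L$ a group $\Delta$ whose underlying set is a subset of $\omega$. Call $\Lambda=\omega\times\Delta$ the set of \textit{labels}, and call $n$ the \textit{sort} of the label $(n,\gamma)$. The group $H=\bigoplus_{n\in\omega}\Delta$ acts on labels by $h(n,\gamma)=(n,h_n\gamma)$.

Force over $L$ with finite partial functions from $\omega$ to $2^{<\omega}\times\Lambda$. A condition is extended by enlarging its domain and lengthening its strings, with the labels kept fixed. A generic $G$ gives distinct Cohen reals $x_i\in2^\omega$, forming a set $X$, and a labeling $\ell:X\to\Lambda$. By genericity, the reals with any given label are dense in $2^\omega$.

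The model $M=L(X)$ is Cohen's basic model. We use the theorem of Halpern and L\'evy~\cite{HL} that \textit{$M$ satisfies BPI}. Put
$$
 \Theta=\{(x,y,n,\gamma^{-1}\delta):x,y\in X,\ \ell(x)=(n,\gamma),\ \ell(y)=(n,\delta)\},
$$
and let $N_\Delta=L(\Theta)$ be the least inner model of ZF having $\Theta$ as an element. Then $M\subseteq N_\Delta$. As usual for such models, there is a surjection $\Phi:\mathrm{Ord}\times X^{<\omega}\to N_\Delta$, defined in $N_\Delta$ by a fixed formula with parameter $\Theta$. Formulas below are interpreted in $N_\Delta$, and may mention $\Theta$ and ordinals.

A \textit{labeled real} is a pair $(x,l)\in X\times\Lambda$, and it is \textit{correct} if $l=\ell(x)$. The group $H$ acts on labeled reals through their labels. A finite sequence $\bar u=((z_1,l_1),\dots,(z_k,l_k))$ of labeled reals is \textit{coherent} if no real occurs in it with two different labels.

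For coherent $\bar u$, take indices $i_1,\dots,i_k\in\omega$ with the same pattern of equalities as $z_1,\dots,z_k$. Say that $\bar u$ \textit{forces} $\varphi$ if, for some $m$, the condition $i_j\mapsto(z_j\res m,l_j)$ forces $\varphi(\dot x_{i_1},\dots,\dot x_{i_k})$. Permutations of $\omega$ are automorphisms of the forcing that leave $\Theta$ unchanged, so the choice of indices does not matter. For each $\varphi$, this relation is definable in $M$, since the forcing relation is definable in $L$.

The next lemma is the usual continuity lemma, with labels added.

\begin{lem}\label{lem:cont}
Let $\bar u$ be coherent, as above.
\begin{itemize}
\item[(i)] If $\bar u$ forces $\varphi$, so does $h\bar u$ for every $h\in H$.
\item[(ii)] If $\bar u$ forces $\varphi$, then for all sufficiently large $m$, $\varphi(\bar z')$ holds for every $\bar z'\in X^k$ that has the same pattern of equalities as $\bar z$ and satisfies $z'_j\res m=z_j\res m$ and $\ell(z'_j)=l_j$ for all $j$.
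\item[(iii)] If all entries of $\bar u$ are correct, then $\bar u$ forces $\varphi$ if and only if $\varphi(\bar z)$ holds.
\end{itemize}
\end{lem}

\begin{proof}
The group $H$ acts on the forcing without changing $\Theta$ or any $x_i$. This gives (i). For (ii), use the actual indices of the $z'_j$. The witnessing condition then belongs to $G$.

One direction of (iii) follows from (ii). For the other, let the $i_j$ be the actual indices of the $z_j$, and take $p\in G$ forcing $\varphi(\dot x_{i_1},\dots,\dot x_{i_k})$. We may assume that $p$ has strings of a common length at these indices. Let $p_0$ be the restriction of $p$ to them. Any extension of $p_0$ is compatible with an image of $p$ under a permutation that fixes each $i_j$. So $p_0$ forces the same statement.
\end{proof}

\begin{lem}\label{lem:embed}
Let $B\in N_\Delta$ be a Boolean algebra. Then $M$ contains a Boolean algebra $\tilde B$ with an action of a subgroup $H'\le H$ such that, for some embedding $\iota:B\to\tilde B$ in $L[G]$ and every $k$, the map
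$$
 (b_1,\dots,b_k)\mapsto\text{the $H'$-orbit of }(\iota b_1,\dots,\iota b_k)
$$
belongs to $N_\Delta$.
\end{lem}

\begin{proof}
Write $B$, with its operations, as $\Phi(\beta,\bar c)$. Let $\bar c^*$ be $\bar c$ with its correct labels, and let $H'$ be the subgroup of $H$ fixing these labels. Choose an ordinal $\theta$ such that every element of $B$ is $\Phi(\alpha,\bar z)$ for some $\alpha<\theta$ and $\bar z\in X^{<\omega}$.

A \textit{term} is a pair $(\alpha,\bar u)$, with $\alpha<\theta$, such that the concatenation $\bar c^*\bar u$ is coherent and forces the formula ``$\Phi(\beta,\bar v)$ is a Boolean algebra and $\Phi(\alpha,\bar w)$ is one of its elements''. Here $\bar v$ corresponds to $\bar c^*$ and $\bar w$ to $\bar u$. A \textit{relation} is an equation $t_1\wedge t_2=t_3$ or $\neg t_1=t_2$ between terms, such that the concatenation of $\bar c^*$ with the sequences in these terms is coherent and forces the corresponding equation in $\Phi(\beta,\bar v)$.

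Let $\tilde B$ be the algebra presented by these terms and relations. Its nontriviality will follow from the existence of $\iota$. The construction takes place in $M$, and $H'$ acts on $\tilde B$ by Lemma~\ref{lem:cont}(i).

By Lemma~\ref{lem:cont}(iii), a term with correct labels denotes an element of $B$, and every element is denoted by such a term. Moreover, every true equation of the above forms between correct terms is a relation. In particular, if $t$ and $t'$ denote the same element, then $t\wedge t=t'$ is a relation. So sending each element of $B$ to a correct term for it defines a homomorphism $\iota:B\to\tilde B$.

To see that $\iota$ is injective, suppose that a correct term $t$ is zero in $\tilde B$. This is a consequence of finitely many relations among a finite set $\mathcal T$ of terms containing $t$. Let $Q$ be the finite set of labeled reals occurring in $\bar c^*$ or in $\mathcal T$. Choose $m$ large enough for Lemma~\ref{lem:cont}(ii) to apply to all the forcing statements that define these terms and relations.

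A real may occur in $Q$ with several labels. We split it into several nearby reals that really have those labels. By density, there is an injection $r:Q\to X$ such that
$$
 r(x,l)\res m=x\res m,\qquad\ell(r(x,l))=l,
$$
and $r(x,l)=x$ whenever $(x,l)$ is correct. Then $r$ sends $\bar c^*$ to $\bar c$, and it preserves the pattern of equalities in every coherent sequence. By Lemma~\ref{lem:cont}(ii), the assignment $(\alpha,\bar u)\mapsto\Phi(\alpha,r\bar u)$ maps $\mathcal T$ into $B$ and satisfies our finitely many relations. So it sends $t$ to zero. But it also sends $t$ to the element that $t$ denotes. Thus $\iota$ is injective.

Finally, let $b_j=\Phi(\alpha_j,\bar z_j)\in B$ with $\alpha_j<\theta$, and let $X_0$ be the set of reals in $\bar c,\bar z_1,\dots,\bar z_k$. Consider the labelings of $X_0$ that agree with $\bar c^*$ and produce the same quadruples of $\Theta$ over $X_0$ as $\ell$ does. The model $N_\Delta$ can identify these labelings from $\Theta$ and $\bar c^*$. Within each sort, such a labeling differs from $\ell$ by left multiplication by a single element of $\Delta$. So they are exactly the maps $h\circ\ell\res X_0$ with $h\in H'$. Attaching each of them to the $\bar z_j$ gives tuples of terms, and these represent exactly the orbit of $(\iota b_1,\dots,\iota b_k)$. This defines the required map in $N_\Delta$.
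\end{proof}

It follows that any $H'$-invariant function in $M$ on tuples from $\tilde B$ pulls back along $\iota$ to a function in $N_\Delta$. So we need invariant probabilities, and we need them from BPI alone.

With the Axiom of Choice, invariant hyperreal and full conditional probabilities on powersets are characterized in \cite{Pruss21}. Part (i) below uses the counting argument given there, in the Boolean algebra setting of \cite{Lux62}. The exponential weights in part (ii) are a standard device for groups of subexponential growth (cf.\ \cite{Jenkins,Monod}).

\begin{lem}\label{lem:inv}
Assume $\mathrm{ZF}+\mathrm{BPI}$, and let a countable group $H'$ act on a Boolean algebra $B$.
\begin{itemize}
\item[(i)] If $H'$ is locally finite, then $B$ has an invariant strictly positive probability with values in an ordered field.
\item[(ii)] If all finitely generated subgroups of $H'$ have subexponential growth, then $B$ has a full conditional probability with $P(ha\mid hb)=P(a\mid b)$ for all $h\in H'$.
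\end{itemize}
\end{lem}

\begin{proof}
For (i), let $I$ be the set of pairs $(J,A)$, where $J$ is a finite subgroup and $A$ is a finite $J$-invariant subalgebra. By local finiteness, any finitely many elements of $H'$ and $B$ lie in such a pair. So $I$ is directed by inclusion, and BPI gives an ultrafilter $\mathcal U$ on $I$ containing the tails. Let $\nu_{J,A}$ give equal weight to the atoms of $A$, and set it to zero outside $A$. On $A$, it is a $J$-invariant strictly positive probability. The ultrapower $\Q^I/\mathcal U$ is an ordered field, with no further choice needed. The class of $(\nu_{J,A}(b))_{(J,A)\in I}$ is the required probability of $b$.

For (ii), BPI implies that $[0,1]^{B\times(B-\{0\})}$ is compact. Each instance of (C1) or (C2) is a closed condition, as is each inequality $|P(ha\mid hb)-P(a\mid b)|\le\delta$ with $\delta>0$. So it is enough to satisfy finitely many such conditions.

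Averaging finitely many ultrafilters gives a probability $\nu$ on $B$ that is positive on all the nonzero elements these conditions mention. Let $\Sigma$ be a finite symmetric set containing the group elements they mention, and let $|h|$ be word length in $\langle\Sigma\rangle$. For $\varepsilon>0$, put
$$
 \mu(b)=\sum_{h\in\langle\Sigma\rangle}\exp(-\varepsilon|h|)\,\nu(hb).
$$
The sum converges by the growth assumption. We have $\mu\ge\nu$, and replacing $b$ by $sb$, for $s\in\Sigma$, changes $\mu(b)$ by a factor of at most $\exp(\varepsilon)$ either way. Let $P(a\mid b)=\mu(a\wedge b)/\mu(b)$ when $\mu(b)>0$, and let it be zero otherwise. This satisfies the given instances of (C1) and (C2). For small $\varepsilon$ it satisfies the given inequalities too.
\end{proof}

For the negative halves of the theorem, let $X_{n,S}=\ell^{-1}(\{n\}\times S)$ for constructible $S\subseteq\Delta$.

\begin{lem}\label{lem:neg}
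The sets $X_{n,S}$ belong to $N_\Delta$. For every binary relation $R\in N_\Delta$ there is an $n$ such that, for all $\gamma\in\Delta$ and all constructible $S,S'\subseteq\Delta$,
$$
 X_{n,S}\mathrel RX_{n,S'}\quad\text{implies}\quad X_{n,\gamma S}\mathrel RX_{n,\gamma S'}.
$$
\end{lem}

\begin{proof}
For $x\in X$, let $x\cdot S$ be the set of $y$ such that $(x,y,n,\delta)\in\Theta$ for some $n$ and some $\delta\in S$. This set is in $N_\Delta$, and it equals $X_{n,\gamma S}$ when $\ell(x)=(n,\gamma)$.

Write $R=\Phi(\beta,\bar c)$, and let $n$ be a sort that does not occur in the correctly labeled sequence $\bar c^*$. Take $x$ with label $(n,1)$, and suppose that $(x\cdot S)\mathrel R(x\cdot S')$. Since $S$ and $S'$ are ordinal definable, Lemma~\ref{lem:cont} applies to this statement about $\bar c$ and $x$. By part (iii), it is forced by $\bar c^*$ followed by $(x,(n,1))$. By part (i), it is also forced by $\bar c^*$ followed by $(x,(n,\gamma))$. By part (ii) and density, it holds of $\bar c$ and some $x'$ with label $(n,\gamma)$.
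\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:NK}]
For (i), let $\Delta$ be the infinite dihedral group, viewed as the group of maps $j\mapsto\pm j+k$ of $\Z$. Finitely generated subgroups of $H$ are virtually abelian, and so have polynomial growth. Given $B\in N_\Delta$, apply Lemma~\ref{lem:inv}(ii) in $M$ to the algebra $\tilde B$ of Lemma~\ref{lem:embed}. If $P$ is the result, then $(a,b)\mapsto P(\iota a\mid\iota b)$ is a full conditional probability on $B$. It belongs to $N_\Delta$, because its value depends only on the orbit of $(\iota a,\iota b)$. So CP holds in $N_\Delta$.

Suppose that $N_\Delta$ has a regular comparison on $\Power\R$. Identifying $2^\omega$ with the Cantor set, we get a regular comparison $\preceq$ on $\Power X$. Take $n$ as in Lemma~\ref{lem:neg}. We now use the half-line obstruction of \cite[Section~4]{Pruss21}. Put
$$
 U_k=\{\delta\in\Delta:\delta(0)\ge k\},\qquad U^-=\{\delta\in\Delta:\delta(0)\le0\}.
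$$
Left multiplication by the reflection $j\mapsto k-j$ exchanges $U_k$ and $U^-$. By totality and Lemma~\ref{lem:neg}, $X_{n,U_k}$ and $X_{n,U^-}$ are therefore ranked equally, for every $k$. So $X_{n,U_0}$ is ranked equally with its proper subset $X_{n,U_1}$, a contradiction.

For (ii), let $\Delta=\Z/2\Z$, so that $H$ is locally finite. Lemmas~\ref{lem:embed} and \ref{lem:inv}(i) give NK in $N_\Delta$ in the same way, with the ordered field lying in $M$. The sequence of pairs $\{X_{n,\{0\}},X_{n,\{1\}}\}$ is definable from $\Theta$. If it had a choice function in $N_\Delta$, we could let $R$ relate the chosen member of each pair to the other member. This would contradict Lemma~\ref{lem:neg}.
\end{proof}

\section{Separation of convex sets}\label{sec:convex}
The Kakutani--Stone theorem says that any two disjoint convex subsets of a real vector space are contained in complementary convex sets. It is a standard route to the geometric form of Hahn--Banach (see \cite{Holmes}). Our results show that this route uses strictly more choice than the destination requires.

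\begin{cor}\label{cor:KS}
The Kakutani--Stone theorem is provable neither in $\mathrm{ZF}+\mathrm{DC}+\mathrm{HB}$ nor in $\mathrm{ZF}+\mathrm{CP}$.
\end{cor}

\begin{proof}
By Theorems~\ref{th:HB} and \ref{th:NK}, it is enough to show that it gives every Boolean algebra $B$ both a regular comparison and a full conditional probability.

Let $E$ be the real vector space of simple functions over $B$. This is the direct limit of the spaces of functions on the atoms of the finite subalgebras. Let $C$ be the set of its nonzero nonnegative elements, and take complementary convex sets $C'\supseteq C$ and $D\ni0$. For every $v\in E$, one of $v$ and $-v$ lies in $D$, since otherwise $0\in C'$.

Define $u\preceq v$ if $u-v\in\bigcup_{\lambda>0}\lambda D$. This union is a convex cone disjoint from $C$. Hence $\preceq$ is a total preorder, compatible with addition and positive scalars, and $0\prec c$ for all $c\in C$. Its restriction to indicator functions is a regular comparison.

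For $b\ne0$, let $P(a\mid b)=\inf\{r\in\R:1_{a\wedge b}\preceq r1_b\}$ (cf.\ the appendix of \cite{Pruss21}). This is the unique real $p$ such that $r1_b\prec1_{a\wedge b}\prec r'1_b$ whenever $r<p<r'$. Adding such inequalities gives (C1), and composing them gives (C2).
\end{proof}

Theorem~\ref{th:HB} also applies to Monod's theorem that every ordered vector space admits a vector pricing~\cite[Theorem~A]{Monod}. A pricing $r$ on $E$ gives the full conditional probability $r(1_{a\wedge b},1_b)$. So that theorem is not provable in $\mathrm{ZF}+\mathrm{DC}+\mathrm{HB}$ either.

\section{Philosophical remarks}\label{sec:remarks}
\subsection{Three commitments}
The table records what holds in the three models.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Model} & \textbf{HB} & \textbf{CP} & \textbf{NK} & \textbf{BPI}\\
\hline
random real model $N$ & yes & no & no & no\\
\hline
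$N_\Delta$, with $\Delta$ infinite dihedral & yes & yes & no & no\\
\hline
$N_\Delta$, with $\Delta$ of order two & yes & yes & yes & no\\
\hline
\end{tabular}
\end{center}

One might have thought that someone who accepts finitely additive probabilities on all algebras has already paid the whole set-theoretic price of non-classical probability. The first row shows otherwise. Coherent conditioning on every possible event is a further commitment, even for a fair lottery on the natural numbers. By the second row, ranking every event strictly above its proper parts is another. By the third, all of this can be had while the Prime Ideal Theorem fails.

\subsection{Closing remarks}
Some finer questions remain. The models of Section~\ref{sec:nonarch} do not satisfy DC, and we have not shown that the last two separations survive its addition. Nor have we determined whether the existence of regular total qualitative probabilities on all Boolean algebras implies HB, or whether a fair lottery yields a free ultrafilter on $\omega$.

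\end{document}
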